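\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bDelta}{{\boldsymbol\Delta}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frr}{{\mathfrak r}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\fru}{{\mathfrak u}}
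\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sX}{{\mathscr X}}
\newcommand{\sfP}{{\mathsf P}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Dimensions of induced locally analytic representations}
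\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Strauch proved that, for a split reductive $p$-adic group, the Orlik--Strauch functor turns the Gelfand--Kirillov dimension of a finitely generated Lie algebra module into the canonical dimension of a locally analytic representation. We extend this to every $p$-adic Lie group, every cocompact subgroup, and modules generated by the dual of an arbitrary admissible representation of that subgroup. For reductive groups we determine the dimensions of the irreducible subrepresentations and quotients of a representation induced from any absolutely irreducible admissible representation of a Levi subgroup. If the latter is holonomic, we determine the dimensions of all subquotients. The proofs rest on the fact that the canonical dimension depends only on the underlying locally convex space.
\end{abstract}

\maketitle

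\tableofcontents

\section{Introduction}

Fix a finite extension $L$ of $\Qp$, a locally $L$-analytic group $G$, and a closed locally $L$-analytic subgroup $H$ such that $G/H$ is compact. The main example is a parabolic subgroup $P$ of a connected reductive group.

\vskip5pt

Every admissible locally analytic $G$-representation $V$ has a canonical dimension $\dim V$, defined by the vanishing of Ext groups \cite{ST}, \cite{Sch1}. The general results about this number are estimates. For semisimple groups it is zero or at least half the dimension of the minimal nilpotent orbit \cite{AW}, \cite{Sch2}, \cite{AJ}. For Banach space representations with an infinitesimal character there are upper bounds \cite{DPS}, \cite{So}. Exact values come from a theorem of Schmidt and Strauch \cite[\S4]{SS} on the functor $\cF_P^G$ of Orlik and Strauch \cite{OS}. If $G$ is split reductive and $M$ is a $D(\frg,P)$-module which is finitely generated over $U(\frg)$, then $\dim\cF_P^G(M)$ equals the Gelfand--Kirillov dimension $\GK(M)$. The finiteness condition confines this theorem to subrepresentations of $\Ind_P^GV$ with $V$ finite-dimensional. In this paper we allow $V$ to be any admissible representation.

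\vskip5pt

Let $M$ be a $D(\frg,H)$-module generated by the dual of an admissible $H$-representation. Its associated graded module has a dimension $\dim M$, which is algebraic in the direction of $\frg/\frh$ and analytic along $H$, and which equals $\GK(M)$ in the situation of \cite{SS}. Our first result (Thm.~\ref{thm-functor}) is that
$$\dim\cF_H^G(M)=\dim M$$
for all $G$, $H$ and $M$.

\vskip5pt

For reductive groups, split or not, we then evaluate this number. Let $V$ be an absolutely irreducible admissible representation of a Levi subgroup $L_P$ with Lie algebra $\frl$. After enlarging the coefficient field, the dual $V'$ has the same annihilator in $U(\frl)$ as some simple highest weight module $L_\frl(\lambda)$. The generalized Verma module of $V'$ has a canonical quotient $L(V')$, and we show (Thm.~\ref{thm-explicit})
$$\dim\cF_P^G(L(V'))=\dim V+\GK L(\lambda)-\GK L_\frl(\lambda).$$
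This is the smallest dimension of a nonzero closed subrepresentation of $\Ind_P^GV$. To describe the other constituents, let $c(X)$ be half the Gelfand--Kirillov dimension of the enveloping algebra modulo the annihilator of $X'$. Every irreducible subquotient $X$ of $\Ind_P^GV$ satisfies
$$0\le \dim X-c(X)\le\dim V-c(V),$$
with equality on the right if $X$ is a subrepresentation or a quotient (Thm.~\ref{thm-constituents}). If $V$ is holonomic, that is, $\dim V=c(V)$, then $\dim X=c(X)$ for all nonzero subquotients. If $V$ is not holonomic, we obtain only the two inequalities for the remaining constituents. The inequality on the left holds for every admissible representation with an infinitesimal character. For these representations it sharpens the lower bound quoted above.

\vskip5pt

The main tool is a description of the canonical dimension as a rate of growth. We prove that $\dim V$ is the functional dimension of the Fr\'echet space $V'$ (Thm.~\ref{thm-fd}). In particular, it does not depend on the group action. As an application, the sections of every nonzero homogeneous vector bundle on Drinfeld's $d$-dimensional half space form a module of dimension $d$. For line bundles, \cite[\S6]{SS} expresses this dimension through Goldie rank polynomials.

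\vskip5pt

The paper is organized as follows. Section 2 collects standard facts. Section 3 treats the functional dimension, a notion which over the complex numbers goes back to Kolmogorov and Gelfand, cf.\ \cite{GV}. In section 4 we show that the dimension of certain graded modules is governed by an annihilator. The idea of comparing induced modules whose inducing modules have the same annihilator is familiar from the rough structure of generalized Verma modules \cite{MS}, and our use of biduality is modelled on Gabber's equidimensionality theorem. Section 5 contains the theorem on $\cF_H^G$. It uses the decomposition at a finite radius found in \cite{OS} and \cite{SS}, but a perturbation argument takes the place of the faithful flatness of Arens--Michael envelopes. Section 6 proves the highest weight formula. In section 7 we prove the inequality $\dim X\ge c(X)$, whose algebraic prototype is due to Gabber and Joseph \cite[Ch.~9]{KL}, and study the constituents of parabolic induction. As in \cite{AW}, the inequality is deduced from one for differential operators on the flag variety. Section 8 gives the applications.

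\vskip12pt

{\it Notation and conventions:} Coefficients lie in a finite extension $K$ of $L$, with ring of integers $o$, uniformizer $\pi$ and $|p|=p^{-1}$. There is no restriction on $p$. Gothic letters $\frg,\frh,\frp,\ldots$ denote Lie algebras {\it after base change to $K$}, and unadorned tensor products are over $K$. Modules are left modules and ideals are two-sided, unless we say otherwise. The zero module has dimension $-\infty$. We write $D(G)$ for the algebra of $K$-valued locally analytic distributions. The strong dual $V'$ of an admissible representation $V$ is a coadmissible $D(G)$-module under the contragredient action, and invariants of $V$ are by definition those of $V'$. Subquotients are formed with closed subspaces, and irreducible means topologically irreducible.

\section{Grade, lattices and radii}

This section collects the facts from dimension theory that we use.

\vskip5pt

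For a finitely generated left or right module $Y$ over a noetherian ring $A$, put $\bbD^i_A(Y)=\Ext^i_A(Y,A)$. The grade $j_A(Y)$ is the least $i$ with $\bbD_A^i(Y)\ne0$. If $A$ is Auslander regular, the following hold, cf.\ \cite[\S\S2, 4]{Lev} and \cite[Prop.~3.2]{DPS}.
\begin{itemize}
\item[(A1)] The grade of an extension is the minimum of the grades of its two ends, and $\bbD^i_A(Y)$ has grade at least $i$.
\item[(A2)] If $Y\neq0$ has grade $j$, the biduality map $Y\to\bbD_A^j\bbD_A^j(Y)$ is nonzero. In particular, $\bbD_A^j(Y)$ has grade exactly $j$.
\item[(A3)] Such a $Y$ is pure, meaning that all its nonzero submodules have grade $j$, if and only if $\bbD_A^i\bbD_A^i(Y)=0$ for all $i\ne j$.
\end{itemize}

Let $\frg$ be a finite-dimensional Lie algebra over $K$. By a {\it Lie lattice} we mean an $o$-lattice $\Lambda\subset\frg$ with $[\Lambda,\Lambda]\subseteq\pi\Lambda$. Let $A_\Lambda^\circ$ be the $\pi$-adic completion of $U(\Lambda)$ and put $A_\Lambda=A_\Lambda^\circ[1/\pi]$. Then $A^\circ_\Lambda/\pi$ is the polynomial ring $\Sym(\Lambda/\pi\Lambda)$. The rings $U(\frg)$ and $A_\Lambda$ are Auslander regular, and the second is flat over the first. Over either of them we put
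$$\dim Y=\dim_K\frg-j(Y).$$
Over $U(\frg)$ this equals $\GK(Y)$ \cite[Rem.~5.8]{Lev}. A finitely generated $A_\Lambda$-module $Y$ is a Banach space, and its submodules are closed. As unit ball $Y^\circ$ we take the $A_\Lambda^\circ$-span of any finite set of generators. By \cite[Thm.~3.3]{AW},
\begin{equation}\label{eq-krull}
\dim Y=\text{the Krull dimension of }Y^\circ/\pi Y^\circ\text{ over }\Sym(\Lambda/\pi\Lambda).
\end{equation}
A continuous $\frg$-linear map between such modules is $A_\Lambda$-linear.

A finite-dimensional $\frg$-module $E$ is called {\it bounded} if it has a lattice $E^\circ$ with $\Lambda E^\circ\subseteq\pi E^\circ$. This class contains $\frg$ and is stable under sums, duals, tensor products and subquotients. For bounded $E\ne0$, the diagonal action makes $E\otimes Y$ an $A_\Lambda$-module. Reduction modulo $\pi$ shows that it is finitely generated, that $\dim (E\otimes Y)=\dim Y$, and that $E\otimes A_\Lambda$ is free on a basis of $E\otimes1$. The same statements hold over $U(\frg)$, where every $E$ counts as bounded.

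\vskip5pt

Now let $G$ be a locally $L$-analytic group. Choose a small $o_L$-lattice $\Theta\subset\Lie(G)$ with $[\Theta,\Theta]\subseteq p^3\Theta$. Let $q=p$ if $p$ is odd and $q=4$ otherwise, and put
$$G_n=\exp(p^n\Theta),\qquad\Lambda_n=p^nq^{-1}\Theta\otimes_{o_L}o,\qquad U_n(\frg)=A_{\Lambda_n}.$$
By \cite[\S6.5]{Ar}, see also \cite[Props.~2.1, 2.3]{DPS}, there is a Fr\'echet--Stein structure
\begin{equation}\label{eq-radii}
D(G_0)=\varprojlim_nD_n(G_0),\qquad D_n(G_0)=\bigoplus_{g\in G_0/G_n}\delta_g\,U_n(\frg),
\end{equation}
where $\delta_{\exp x}=\sum_ix^i/i!\in U_n(\frg)$ for $x\in p^n\Theta$. For a coadmissible module $X$ put $X_n=D_n(G_0)\otimes_{D(G_0)}X$. The functor $X\mapsto X_n$ is exact, the map $X\to X_n$ has dense image, and $X=\varprojlim X_n$ as a Fr\'echet space \cite[\S3]{ST}. We compute $\dim X_n$ over $U_n(\frg)$. These numbers are nondecreasing, and their limit is the canonical dimension $\dim X$, which does not depend on $G_0$ \cite[\S8]{ST}, \cite{Sch1}.

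If $E$ is a finite-dimensional locally analytic representation, then $E\otimes X$ is coadmissible. Since $E\otimes-$ and $E^*\otimes-$ are adjoint, we have
\begin{equation}\label{eq-tensor}
(E\otimes X)_n=E\otimes X_n
\end{equation}
as soon as $E$ is bounded for $\Lambda_n$ and $G_n$ acts on it by the exponential series. This is the case for large $n$. It is the case for all $n$ if $E$ is obtained from the adjoint representation by the operations listed above.

Given the subgroup $H$, we take $\Theta$ so small that $H_n:=H\cap G_n$ equals $\exp(p^n\Theta\cap\Lie H)$. We use the lattice $\Theta\cap\Lie H$ for $H$, so that $D_n(H_0)\subseteq D_n(G_0)$.

\section{Functional dimension and canonical dimension}

In this section we recover the dimension of a coadmissible module from its topology.

\begin{dfn}
Let $r\ge0$. A bounded operator $u$ between Banach spaces is {\it of type $r$} if there are bounded operators $u_k$ of rank $O(k^r)$ with $\|u-u_k\|\le|\pi|^k$. The {\it functional dimension} $\fd X$ of a nonzero Fr\'echet space $X$ is the infimum of all $r$ such that every continuous linear map from $X$ to a Banach space factors continuously through an operator of type $r$.
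\end{dfn}

Nothing changes if $|\pi|$ is replaced by another number in $(0,1)$, or the norms by equivalent ones.

\vskip5pt

Let $x_1,\ldots,x_d$ be a basis of a Lie lattice $\Lambda$. Let $Y\ne0$ be an $A_\Lambda$-module whose unit ball is generated by $y_1,\ldots,y_s$. By induction on $k$, choose a set $\Sigma$ of pairs $(\alpha,j)$ with the following property. If $\Sigma_k\subseteq\Sigma$ is the subset where $|\alpha|\le k$, then the $x^\alpha y_j$ with $(\alpha,j)\in\Sigma_k$ reduce to a basis of the span of all $x^\beta y_j$, $|\beta|\le k$, in $Y^\circ/\pi Y^\circ$. Then $(x^\alpha y_j)_{(\alpha,j)\in\Sigma}$ is an orthonormal basis of $Y$. By \eqref{eq-krull}, the number $\#\Sigma_k$ is a polynomial in $k$ of degree $\dim Y$ for large $k$.

\begin{lemma}\label{lem-width}
\begin{itemize}
\item[(i)] Let $\frg$ act on a Banach space $Z$ with $\|x^\alpha\|\le C\theta^{|\alpha|}$ for some $C$ and some $\theta<1$. Then every bounded $\frg$-linear map $u:Y\to Z$ is of type $\dim Y$.
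\item[(ii)] Let $v$ be a linear map from a $\frg$-module $X$ to a Banach space $Z$ such that $\|v(x^\alpha m)\|$ grows at most exponentially in $|\alpha|$ for each $m\in X$. Let $u:Z\to Y$ be of type $r$. If $uv$ is $\frg$-linear with dense image, then $r\ge\dim Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_k$ agree with $u$ on the basis vectors indexed by $\Sigma_k$ and vanish on the others. Its rank is at most $\#\Sigma_k$, and $\|u-u_k\|=O(\theta^k)$.

(ii) Submodules of $Y$ are closed, so we may choose generators of the form $y_j=uv(m_j)$. The vectors $v(x^\alpha m_j)$ with $(\alpha,j)\in\Sigma_k$, $k\ge1$, have norm at most $C^k$ for some $C>1$, and $u$ maps them to an orthonormal family. Hence $\|uz\|\ge C^{-k}\|z\|$ on their span. An operator at distance less than $C^{-k}$ from $u$ is injective on this span, so it has rank at least $\#\Sigma_k$. Thus $\#\Sigma_k=O(k^r)$.
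\end{proof}

\begin{cor}\label{cor-monotone}
Let $\Lambda'\subseteq\pi\Lambda$ be Lie lattices, and let $Y'$ and $Y$ be finitely generated over $A_{\Lambda'}$ and $A_\Lambda$. If there is a continuous $\frg$-linear map $Y'\to Y$ with dense image, then $\dim Y\le\dim Y'$.
\end{cor}

\begin{proof}
We may assume $Y\neq0$. The map is of type $\dim Y'$ by (i). Apply (ii) with $v$ the identity of $Y'$.
\end{proof}

\begin{thm}\label{thm-fd}
For every locally $L$-analytic group $G$ and every coadmissible $D(G)$-module $X\ne0$ one has
$$\dim X=\fd X.$$
In particular, two admissible representations, possibly of different groups, have the same dimension if they are isomorphic as locally convex spaces.
\end{thm}

\begin{proof}
A continuous linear map from $X$ to a Banach space factors through $X_n$ for large $n$, hence through $X_{n+1}\to X_n$. This operator is of type $\dim X$ by Lem.~\ref{lem-width}(i). So $\fd X\le\dim X$. Conversely, suppose that $X\to X_n$ factors as $X\to Z\to X_n$ with the second map of type $r$. The first map factors through some $X_m$, on which $\frg$ acts by bounded operators. Therefore Lem.~\ref{lem-width}(ii) gives $\dim X_n\le r$.
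\end{proof}

\section{Graded modules and annihilators}

In this section $\frh$ is any finite-dimensional Lie algebra over $K$, and $U=U(\frh)$. We treat two cases at once: the ring $A$ is either $U$, or $A_\Gamma$ for a Lie lattice $\Gamma\subset\frh$.

\vskip5pt

Fix a bounded $\frh$-module $E$ of dimension $e$, and let $S=\Sym(E)=\bigoplus_k S_k$. We regard $E$ as an abelian ideal of the Lie algebra $E\rtimes\frh$. Put $\hat T=U(E\rtimes\frh)$ in the first case and $\hat T=A_{E^\circ\oplus\Gamma}$ in the second. It contains the graded ring
$$T=\bigoplus_{k\ge0}T_k,\qquad T_k=S_kA=AS_k\simeq S_k\otimes A,$$
which does not depend on $E^\circ$. By a {\it graded module} we mean a finitely generated graded $T$-module $N$. Its components $N_k$ are finitely generated over $A$. We put $\hat N=\hat T\otimes_TN$ and $\dim N=\dim\hat N$.

\begin{lemma}\label{lem-T}
The ring $T$ is noetherian, $\hat T$ is flat over $T$ on both sides, and $N\to\hat N$ is injective. Consequently $\dim N=\dim_K\frh+e-j_T(N)$, and {\rm(A2)} holds for graded modules over $T$.
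\end{lemma}

\begin{proof}
In the first case $T=\hat T$. In the second, let $T^\circ=\bigoplus T_k^\circ$ be the unit ball of $T$. Its graded ring for the $\pi$-adic filtration is a polynomial ring over $o/\pi$. So the $\pi$-adic symbols of a one-sided graded ideal are generated by the symbols of finitely many homogeneous elements. These elements generate the ideal, because each $T_k^\circ$ is complete. Hence the positively graded ring $T^\circ$ is noetherian. Its $\pi$-adic completion is the unit ball of $\hat T$, which is therefore flat over $T^\circ$ \cite[3.2.3]{Be}. Moreover, $\hat N$ is obtained by completing a finitely generated graded $T^\circ$-lattice of $N$. The components of this lattice are already complete, so $\hat N$ is the completed orthogonal sum of the $N_k$. The last assertions follow, since Ext groups and biduality maps commute with flat base change.
\end{proof}

Let $S^\vee=\bigoplus_k S_k^*$ be the graded dual of $S$, with $S_k^*$ in degree $-k$. We put
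$$\cH^i(N)=\Tor^S_{e-i}(S^\vee,N),$$
with the diagonal action of $\frh$. Up to a shift and a twist by $\det E$, this is the $i$-th local cohomology of the $S$-module $N$ at the ideal $ES$.

\begin{prop}\label{prop-local}
The components $\cH^i(N)_k$ are finitely generated $A$-modules, and there are spectral sequences of right $A$-modules
\begin{equation}\label{eq-ss}
\bbD_A^a\big(\cH^i(N)_{-k}\big)\Longrightarrow\bbD_T^{a+e-i}(N)_k.
\end{equation}
One has $\dim N=\max_{i,k}\big(i+\dim\cH^i(N)_k\big)$.
\end{prop}

\begin{proof}
We have $(S^\vee\otimes_ST)_{-k}=S_k^*\otimes A$, which is free over $A$ on a basis of $S_k^*\otimes1$. Let $\sfP$ be a graded free module. A homomorphism $\sfP\to T$ of degree $k$ induces an $A$-linear map $(S^\vee\otimes_S\sfP)_{-k}\to(S^\vee\otimes_ST)_0=A$. This gives a natural map
$$\Hom_T(\sfP,T)_k\longrightarrow\Hom_A\big((S^\vee\otimes_S\sfP)_{-k},A\big).$$
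For $\sfP=T$ it sends $s\otimes a\in T_k$ to the map $\xi\otimes1\mapsto\xi(s)a$, so it is bijective. Now let $\sfP_\bullet$ be a graded free resolution of $N$. Then $(S^\vee\otimes_S\sfP_\bullet)_{-k}$ is a complex of finite free $A$-modules with homology $\cH^{e-\bullet}(N)_{-k}$, and its $A$-dual computes $\bbD_T^\bullet(N)_k$. This gives \eqref{eq-ss}.

Let $m$ be the minimum of $j_A(\cH^i(N)_{-k})+e-i$ over all $i,k$. By \eqref{eq-ss}, $j_T(N)\ge m$. Choose $i,k$ attaining the minimum and put $a=j_A(\cH^i(N)_{-k})$. The term $\bbD^a_A(\cH^i(N)_{-k})$ has grade $a$ by (A2) and receives no nonzero differential. The differentials leaving it land in modules of grade at least $a+2$ by (A1). So it contributes to the limit, and $j_T(N)=m$.
\end{proof}

\begin{dfn}
A $U$-module $W\ne0$ is {\it coprime} if $\fra W=0$ or $\fra W=W$ for every ideal $\fra$ of $U$.
\end{dfn}

The annihilator of a coprime module is a prime ideal. For the rest of this section we fix a prime ideal $J\subset U$. We put $R=U/J$ and let $Q$ be the simple artinian quotient ring of $R$. A left or right $U$-module $Y$ is called {\it small} if
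$$\GK(U/\Ann Y)<\GK(R).$$
Small modules are stable under subquotients and extensions. A graded module is called small if each of its components is. A coprime module with annihilator $J$ has no nonzero map to a small module.

By a {\it bimodule} we mean a $U$-bimodule quotient of some $E'\otimes U$, where $E'$ is bounded, the left action is diagonal, and the right action is on the second factor. The bimodules $E'\otimes U$ are finite free on either side. Any $U$-subbimodule of a bimodule is generated by a finite-dimensional subspace which is stable and bounded for the adjoint action. So bimodules form an abelian category. Being finitely generated on both sides, a bimodule is small on the left if and only if it is small on the right \cite[Ch.~5]{KL}.

\begin{lemma}\label{lem-small}
Let $Y$ be a small finitely generated $A$-module, $E'$ a bounded $\frh$-module, and $N$ a small graded module. Then $E'\otimes Y$, $\bbD^i_A(Y)$, $\bbD^i_T(N)$ and $\cH^i(N)$ are small. The same holds for right modules.
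\end{lemma}

\begin{proof}
Let $\fra=\Ann_UY$. The bimodule $E'\otimes U/\fra$ is small, and its left annihilator kills $E'\otimes Y$.

A resolution of $U/\fra$ by bimodules $E''\otimes U$ shows that $\Ext_U^b(U/\fra,U)$ is a bimodule. It is killed by $\fra$ on the left, so its right annihilator $\frb$ satisfies $\GK(U/\frb)<\GK(R)$. We have $A\frb=\frb A$ and $A\fra=\fra A$, because one-sided ideals of $A_\Gamma$ are closed and $U$ is dense. Put $\bar A=A/A\fra$. By flatness $\bbD^b_A(\bar A)=\Ext^b_U(U/\fra,U)\otimes_UA$, and this is killed by $\frb$ on the right. The spectral sequence
$$\Ext^a_{\bar A}\big(Y,\bbD^b_A(\bar A)\big)\Longrightarrow\bbD_A^{a+b}(Y)$$
shows that $\bbD^i_A(Y)$ is small.

There is an exact sequence $0\to N'\to S\otimes Y\to N\to0$, where $Y$ is now a finite sum of components of $N$. The module $S\otimes Y=T\otimes_AY$ is small, hence so is $N'$. The modules $\bbD_T^i(S\otimes Y)=\bbD^i_A(Y)\otimes_AT$ and $\Tor^S_b(S^\vee,S\otimes Y)$ are small by what we have shown. The long exact sequences and induction on $i$ and $b$ give the remaining claims. The antipode exchanges left and right modules and preserves smallness.
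\end{proof}

\begin{lemma}\label{lem-generic}
Let $W$ be a finitely generated $A$-module which is coprime with annihilator $J$. Let $\cX$ be a bimodule with $\cX J=0$.
\begin{itemize}
\item[(i)] The modules $\Tor_i^R(\cX,W)$ are small for $i>0$.
\item[(ii)] If $\cX\otimes_RQ=0$, then $\cX\otimes_RW$ is small.
\item[(iii)] If $\cX\otimes_RQ\ne0$, then $\cX\otimes_RW$ has grade $j=j_A(W)$, and the module $\bbD_A^j(\cX\otimes_RW)$ is not small.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a resolution $(\cX_\bullet,d)$ of $\cX$ by bimodules $\cX_i=E_i\otimes R$. Then $\cX_\bullet\otimes_RW$ is a complex of finitely generated $A$-modules which computes the Tor groups. Suppose that $\cX_\bullet\otimes_RQ$ is exact in degree $i$. This holds for $i>0$, and in case (ii) for $i=0$. As $Q$ is semisimple, there are right $Q$-linear maps $h,h'$ with $1=dh+h'd$ on $\cX_i\otimes_RQ$. Consider the left ideal
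$$\frb=\{u\in U:\ uh(\cX_i)\subseteq\cX_{i+1},\ uh'(\cX_{i-1})\subseteq\cX_i\}.$$
It is the annihilator of finitely many elements of the left modules $E_l\otimes(Q/R)$. A finitely generated submodule of $Q/R$ is torsion, so its Gelfand--Kirillov dimension is less than $\GK(R)$. Hence $\GK(U/\frb)<\GK(R)$. For $u\in\frb$ we have $u=d(uh)+(uh')d$ on $\cX_i$, so $u$ kills $\Tor_i^R(\cX,W)$. This proves (i) and (ii).

In case (iii) there is a nonzero right $R$-linear map $\cX\to Q$. Clearing denominators gives one with values in $R$. The space $\Hom_R(\cX,R)\subseteq R\otimes E_0^*$ is a union of bounded modules for the adjoint action. Let $E'\neq0$ be one of them. The evaluation map $E'\otimes\cX\to R$ is a map of bimodules, so its image is a nonzero ideal. Since $W$ is coprime, $E'\otimes(\cX\otimes_RW)$ surjects onto $W$. On the other hand, $\cX\otimes_RW$ is a quotient of $E_0\otimes W$. So it has the same grade as $W$.

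A map from $E_0\otimes W$ to a small module $Y$ corresponds to a map $W\to E_0^*\otimes Y$, so it vanishes. If $\bbD^j_A(\cX\otimes_RW)$ were small, the biduality map of $\cX\otimes_RW$ would therefore vanish by Lem.~\ref{lem-small}. This contradicts (A2).
\end{proof}

Let $E_0$ be bounded. Let $\cB$ be the quotient of $S\otimes E_0\otimes R$ by a graded subspace which is stable under $U(E\rtimes\frh)$ on the left and under $R$ on the right. Define $\cH^i(\cB)$ as before and put
$$\gamma(\cB)=\sup\{i:\ \cH^i(\cB)\otimes_RQ\ne0\}.$$
This number is purely algebraic and does not involve $A$.

\begin{thm}\label{thm-compare}
Let $W$ be a finitely generated $A$-module which is coprime with annihilator $J$. Let $N$ be the quotient of $\cB\otimes_RW$ by a small graded submodule. Then
$$\dim N=\dim W+\gamma(\cB).$$
\end{thm}

\begin{proof}
Write $Y\sim Y'$ if two finitely generated $A$-modules are joined by a chain of maps with small kernel and cokernel. By Lem.~\ref{lem-small}, the module $\bbD^a_A(Y)$ is then small if and only if $\bbD^a_A(Y')$ is.

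Since $U(E\rtimes\frh)$ is noetherian, $\cB$ has a graded resolution with terms $\cP_b=S\otimes E_b\otimes R$, where the $E_b$ are graded and bounded. The graded modules $\cP_b\otimes_RW$ are free over $S$. By Lem.~\ref{lem-generic}(i), the augmented complex $\cP_\bullet\otimes_RW\to N$ has small homology. Therefore
$$\cH^i(N)_k\ \sim\ H_{e-i}\big((S^\vee\otimes_S\cP_\bullet)_k\otimes_RW\big)\ \sim\ \cH^i(\cB)_k\otimes_RW.$$
The first relation follows from Lem.~\ref{lem-small}. The second follows from Lem.~\ref{lem-generic}(i) and the K\"unneth spectral sequence, as $(S^\vee\otimes_S\cP_\bullet)_k$ is a complex of bimodules which are free over $R$ on the right.

Suppose that $\cH^i(\cB)_k\otimes_RQ\ne0$. By Lem.~\ref{lem-generic}(iii), $\bbD_A^{a}(\cH^i(N)_k)\ne0$ for $a=j_A(W)$. So Prop.~\ref{prop-local} gives $\dim N\ge\dim W+i$.

Conversely, let $N\ne0$ have grade $j$. It is generated by the image of $E_0\otimes W$, so it has no nonzero map to a small graded module. By (A2) and Lem.~\ref{lem-small}, $\bbD^j_T(N)$ is not small. By \eqref{eq-ss} there are $a,i,k$ with $a+e-i=j$ such that $\bbD^a_A(\cH^i(\cB)_k\otimes_RW)$ is not small. Parts (ii) and (iii) of Lem.~\ref{lem-generic} give $i\le\gamma(\cB)$ and $a\ge j_A(W)$. Hence
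$$\dim N=\dim_K\frh-a+i\le\dim W+\gamma(\cB).$$
\end{proof}

\section{From $D(\frg,H)$-modules to $D(G)$-modules}

In this section $G$ is any locally $L$-analytic group, and $H$ is a closed locally $L$-analytic subgroup with $G/H$ compact. We let $D(\frg,H)\subseteq D(G)$ be the subring generated by $U(\frg)$ and $D(H)$. We use the preceding section with $E=\frg/\frh$.

\vskip5pt

We begin with a statement about Lie lattices. Let $\Lambda\subset\frg$ be one, and put $\Gamma=\Lambda\cap\frh$, $A=A_\Gamma$ and $E^\circ=\Lambda/\Gamma$. Let $y_1,\ldots,y_e\in\Lambda$ lift a basis $\bar y_1,\ldots,\bar y_e$ of $E^\circ$, and let $F_\bullet U(\frg)$ be the usual filtration. The closure of $F_kU(\frg)\cdot U(\frh)$ in $A_\Lambda$ is $F_kB=\bigoplus_{|\alpha|\le k}y^\alpha A$. So $B=\bigcup_kF_kB$ is a filtered ring with $\gr B=T$. For $t\ge0$, the lattice
$$\Lambda(t)=\Gamma+\pi^t\Lambda$$
is a Lie lattice, and $B$ is a dense subring of $A_{\Lambda(t)}$.

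\begin{prop}\label{prop-deform}
Let $M$ be a quotient of $B^s$, with the quotient filtration. For all large $t$,
$$\dim\big(A_{\Lambda(t)}\otimes_BM\big)=\dim\gr M.$$
\end{prop}

\begin{proof}
Since $T$ is noetherian, there is an exact sequence
$$\sfP_2\stackrel{d_2}{\longrightarrow}\sfP_1\stackrel{d_1}{\longrightarrow}\sfP_0=B^s\longrightarrow M\longrightarrow0$$
with finitely generated filtered free modules $\sfP_i$, whose associated graded sequence is exact. Put $Z_i=\hat T\otimes_T\gr\sfP_i$ and $\partial_i=\gr d_i$. By Lem.~\ref{lem-T}, the sequence $Z_2\to Z_1\to Z_0$ is exact. The images are closed, so there is $C\ge1$ such that each $z\in\im\partial_i$ has a preimage of norm at most $C\|z\|$.

We identify the Banach space $A_{\Lambda(t)}\otimes_B\sfP_i$ with $Z_i$ by
$$(\pi^ty)^\alpha a\cdot\pi^{tk}f\longmapsto\bar y^\alpha a\cdot\bar f,$$
where $a\in A$ and $f$ is a basis vector of degree $k$ with symbol $\bar f$. Then $d_i$ becomes an operator $d_{i,t}:Z_i\to Z_{i-1}$. The bijection $\Lambda(t)\to E^\circ\oplus\Gamma$ with $\pi^ty_j\mapsto\bar y_j$ respects brackets modulo $\pi^t$. So the multiplications on the unit balls of $A_{\Lambda(t)}$ and $\hat T$ agree modulo $\pi^t$. Also, for fixed $b\in F_kB$, the element $\pi^{tk}b$ corresponds to the class of $b$ in $T_k$ up to an error $O(|\pi|^t)$. It follows that $\varepsilon=\max_i\|d_{i,t}-\partial_i\|$ tends to zero as $t\to\infty$. Take $t\ge1$ so large that $C\varepsilon<1$.

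We claim that every nonzero $z=d_{1,t}(x)$ has a preimage under $d_{1,t}$ of norm at most $C\|z\|$. Indeed, $\|\partial_1x\|\le\max(\|z\|,\varepsilon\|x\|)$. So $x=x'+\partial_2w$ with
$$\|x'\|\le\min\big(\|x\|,\ C\|\partial_1x\|\big),\qquad\|w\|\le C\|x\|.$$
Then $x-d_{2,t}(w)$ is a preimage of $z$ of norm at most $\max(C\|z\|,C\varepsilon\|x\|)$. Finitely many repetitions prove the claim.

Thus every vector of norm at most $1$ in one of $\im d_{1,t}$ and $\im\partial_1$ lies within distance $C\varepsilon<1$ of the other. So the unit balls of these two images have the same image in $Z_0^\circ/\pi Z_0^\circ$. The two cokernels therefore have the same reduction, as modules over $A^\circ_{\Lambda(t)}/\pi=\hat T^\circ/\pi$. We conclude by \eqref{eq-krull}.
\end{proof}

Let $V$ be an admissible locally analytic $H$-representation and $W=V'$. The $D(\frg,H)$-module
$$\Delta(W)=U(\frg)\otimes_{U(\frh)}W$$
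is filtered by the coadmissible $D(H)$-modules $F_k\Delta(W)=F_kU(\frg)\cdot W$, with graded pieces $S_k\otimes W$.

\begin{dfn}
A $D(\frg,H)$-module {\it generated by $W$} is a quotient $M=\Delta(W)/\frd$ such that every $\frd\cap F_k\Delta(W)$ is closed. We let $\cF_H^G(M)\subseteq\Ind_H^GV$ be the closed subrepresentation of all $f$ with
$$\textstyle\sum_iw_i\big((u_if)(g)\big)=0\qquad\text{for all }g\in G\text{ and all }\sum_iu_i\otimes w_i\in\frd.$$
Here $f:G\to V$ is locally analytic with $f(gh)=h^{-1}f(g)$, and $u_i$ acts by differentiating right translation.
\end{dfn}

For finite-dimensional $V$ this is the definition in \cite{OS}, and for parabolic $H$ the dual is then $D(G)\otimes_{D(\frg,H)}M$.

The quotient filtration $F_\bullet M$ consists of coadmissible $D(H)$-modules. Let $B_n$ be the ring $B$ attached to $\Lambda_n$. By \eqref{eq-tensor}, the union $M_n=\bigcup_k(F_kM)_n$ is the quotient of $\Delta(W_n)=B_n\otimes_{U_n(\frh)}W_n$ by the $B_n$-submodule generated by the image of $\frd$. Its associated graded module $\gr M_n=\bigoplus_k(\gr_kM)_n$ is a graded module in the sense of section 4, with $A=U_n(\frh)$. We also put
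$$Y_n(M)=U_n(\frg)\otimes_{B_n}M_n.$$

\begin{lemma}\label{lem-decomp}
The $D(G_0)$-module $\bM=\cF_{H_0}^{G_0}(M)'$ is coadmissible, and
$$\bM_n=\bigoplus_{g\in G_0/G_nH_0}\delta_g\,Y_n(M).$$
In particular, $\dim\bM_n=\dim Y_n(M)$.
\end{lemma}

\begin{proof}
The dual of $\Ind_{H_0}^{G_0}V$ is the completed tensor product $D(G_0)\hat\otimes_{D(H_0)}W$ \cite[\S5]{Koh}. This is the projective limit of the modules $D_n(G_0)\otimes_{D_n(H_0)}W_n$, so it is coadmissible. By the Hahn--Banach theorem, $\bM$ is its quotient by the closed submodule generated by $\frd$. By \eqref{eq-radii},
$$D_n(G_0)\otimes_{D_n(H_0)}W_n=\bigoplus_{g\in G_0/G_nH_0}\delta_g\,U_n(\frg)\otimes_{U_n(\frh)}W_n.$$
As $\frd$ is stable under $H_0$, it generates the submodule $\bigoplus_g\delta_gU_n(\frg)\frd$. This gives the decomposition. Each summand is the twist of $Y_n(M)$ by an automorphism of $U_n(\frg)$, so it has the same grade.
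\end{proof}

\begin{thm}\label{thm-functor}
Let $M$ be a $D(\frg,H)$-module generated by a coadmissible $D(H)$-module. The number
$$\dim M:=\dim\gr M_n=\max_{i,k}\big(i+\dim\cH^i(\gr M_n)_k\big)$$
is independent of $n$ for large $n$. The representation $\cF_H^G(M)$ is admissible, and
$$\dim\cF_H^G(M)=\dim M.$$
\end{thm}

\begin{proof}
Let $G'\subseteq G$ be a compact open subgroup. We decompose functions according to the finitely many double cosets $G'gH$. This writes $\cF_H^G(M)|_{G'}$ as the direct sum of the conjugates by $g$ of the representations $\cF_{H\cap G''}^{G''}(M)$, where $G''=g^{-1}G'g$. The case where $G$ is compact and $G'$ is normal shows that neither the admissibility nor the dimension of $\cF^{G'}_{H\cap G'}(M)$ depends on $G'$. So we may assume $G=G_0$, and Lem.~\ref{lem-decomp} gives admissibility.

Fix $n\ge1$. By Prop.~\ref{prop-deform} there is $t$ such that $Z=A_{\Lambda_n(t)}\otimes_{B_n}M_n$ has the same dimension as $\gr M_n$. For $m>n+t$ we have $\Lambda_m\subseteq\pi\Lambda_n(t)$ and $\Lambda_n(t)\subseteq\pi\Lambda_{n-1}$. The natural maps $Y_m(M)\to Z\to Y_{n-1}(M)$ are continuous and $\frg$-linear with dense image. By Cor.~\ref{cor-monotone},
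$$\dim Y_{n-1}(M)\le\dim\gr M_n\le\dim Y_m(M).$$
For large $n$, both ends equal $\dim\cF_H^G(M)$ by Lem.~\ref{lem-decomp}. The second expression for $\dim M$ is Prop.~\ref{prop-local}.
\end{proof}

\begin{cor}\label{cor-special}
\begin{itemize}
\item[(i)] One has $\dim\Ind_H^GV=\dim V+\dim_K(\frg/\frh)$.
\item[(ii)] If $W$ is finite-dimensional, then $\dim\cF_H^G(M)=\GK(M)$.
\end{itemize}
\end{cor}

\begin{proof}
In (i), the only nonzero module $\cH^i(S\otimes W_n)$ is $\cH^e=S^\vee\otimes W_n$. In (ii), we have $M_n=M$ for large $n$, and the $\cH^i(\gr M)_k$ are finite-dimensional. The top degree of nonzero local cohomology of the finite graded $S$-module $\gr M$ is its Krull dimension, which is $\GK(M)$.
\end{proof}

Remark: Part (ii) contains the theorem of Schmidt and Strauch. As in their proof, a $D(\frg,P)$-module which is finitely generated over $U(\frg)$ is understood to be continuous for its finest locally convex topology. By Baire's theorem it is generated by a finite-dimensional representation of $P\cap\bG(o_L)$. One then applies (ii) to this subgroup of $\bG(o_L)$.

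\section{Generalized highest weight modules and dimension}

In this section we evaluate Thm.~\ref{thm-functor} for parabolic subgroups. From now on $G=\bG(L)$, where $\bG$ is a connected reductive group over $L$ which splits over $K$. Let $P=L_PU_P$ be a parabolic subgroup with Lie algebra $\frp=\frl\oplus\fru$. Let $\bar U$ be the opposite unipotent radical and $\bar\fru$ its Lie algebra. Choose a split Cartan subalgebra $\frt\subseteq\frl$ and a Borel subalgebra between $\frt$ and $\frp$. For $\lambda\in\frt^*$ let $L(\lambda)$ and $L_\frl(\lambda)$ be the simple modules of highest weight $\lambda$ over $\frg$ and $\frl$. Let $\chi_\lambda$ be the character by which the centre of $U(\frg)$ acts on $L(\lambda)$.

A $\frg$-module $X$ is called {\it $Z$-finite} if it is killed by a finite product of ideals $\ker\chi_\lambda$. We put
$$c(X)=\tfrac12\GK\big(U(\frg)/\Ann X\big).$$
The value of $c$ on an extension is the maximum of its values on the two ends. These definitions and the next lemma apply to $L_P$ as well as to $G$.

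\begin{lemma}\label{lem-coprime}
Let $X$ be a coadmissible module over $D(G)$ or $D(G_0)$.
\begin{itemize}
\item[(i)] For every ideal $\fra\subseteq U(\frg)$, the subspace $\fra X$ is a closed submodule. In particular, the dual of an irreducible representation is coprime.
\item[(ii)] If $X$ is coprime, every nonzero $X_n$ is coprime with the same annihilator.
\item[(iii)] If $X$ is $Z$-finite, it has a finite filtration by submodules $\fra X$ with coprime quotients.
\item[(iv)] If $X$ is $Z$-finite and coprime, then $\Ann X=\Ann L(\lambda)$ for some $\lambda\in\frt^*$. Moreover, $c(L(\lambda))=\GK L(\lambda)$ for every $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $\bG$ is connected, $\fra=E_0U(\frg)$ for a finite-dimensional $G$-stable subspace $E_0$. So $\fra X$ is the image of the map of coadmissible modules $E_0\otimes X\to X$.

(ii) The closed submodule $\fra X_n$ is the closure of the image of $\fra X$.

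(iii) The bimodule $U(\frg)/\Ann X$ has finite length \cite[Kap.~6]{Ja}. Let $\fra$ be minimal among the ideals properly containing $\Ann X$. For any ideal $\frb$, the ideal $\frb\fra+\Ann X$ equals $\Ann X$ or $\fra$. So $\fra X$ is coprime. Apply induction on the length to $X/\fra X$.

(iv) These are theorems of Duflo and Joseph \cite[Kap.~7, 10]{Ja}. By Duflo's theorem, the minimal primes over $\Ann X\otimes\bar K$ are of the form $\Ann L(\lambda)\otimes\bar K$ with $\lambda\in\frt^*$. Hence the prime ideal $\Ann X$ contains a product of ideals $\Ann L(\lambda)\supseteq\Ann X$, and so it equals one of them.
\end{proof}

Let $\zeta$ be a central cocharacter of $L_P$, defined over $L$, with positive weights on $\fru$. It grades $\Lie(G)$ and $U(\frg)$. We choose the lattice $\Theta$ to be graded. Then $G_n=\bar U_nP_n$, where $\bar U_n=\bar U\cap G_n$.

We regard an $\frl$-module $W$ as a $\frp$-module with $\fru W=0$. Then $\Delta(W)=U(\bar\fru)\otimes W$ is graded, with $W$ in degree zero. Let $\epsilon:\Delta(W)\to W$ be the projection, and put
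$$\frr(W)=\{m\in\Delta(W):\ \epsilon(U(\frg)m)=0\},\qquad L(W)=\Delta(W)/\frr(W).$$
We have $L(L_\frl(\lambda))=L(\lambda)$. For $u\in U(\frg)$, the operator $w\mapsto\epsilon(u\otimes w)$ is given by an element of $U(\frl)$ which is independent of $W$. So $\Ann L(W)$ depends only on $\Ann W$. The same is true of $\Ann\Delta(W)$.

\begin{prop}\label{prop-parabolic}
Let $M(W)$ denote either $L(W)$, or $\Delta(W)/I\Delta(W)$ for a fixed ideal $I\subseteq U(\frg)$. Let $W$ be a coprime coadmissible $D(L_P)$-module with $\Ann W=\Ann L_\frl(\lambda)$. Then $M(W)$ is a $D(\frg,P)$-module generated by $W$, one has $M(W)_n=M(W_n)$, and
$$\dim\cF_P^G(M(W))-\dim W=\GK M(L_\frl(\lambda))-\GK L_\frl(\lambda).$$
\end{prop}

\begin{proof}
We use section 4 with $\frh=\frp$ and $R=U(\frl)/\Ann W$. For each $k$ we first construct a map of bimodules $\phi_k:F_k\Delta(R)\to\cX_k$ such that
\begin{equation}\label{eq-image}
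F_kM(Y)=\im(\phi_k\otimes_RY)\qquad\text{for every $R$-module }Y.
\end{equation}
In the first case, $\frr(Y)$ is the kernel of the map
$$\Delta(Y)\longrightarrow\cO(U_P)\otimes Y,\qquad m\longmapsto\big(u\mapsto\epsilon(um)\big).$$
Here $\cO(U_P)$ is the space of polynomial functions on $U_P=L_P\backslash P$, on which $P$ acts by right translation. The map is $\frp$-linear. It sends $F_k\Delta(Y)$ into $E_k\otimes Y$ for a finite-dimensional $P$-stable subspace $E_k$ independent of $Y$. We take $\cX_k=E_k\otimes R$. In the second case, $M(Y)=M(R)\otimes_RY$. We take for $\cX_k$ the sum of the components of $M(R)$ of $\zeta$-degree at least $-l$, with $l$ so large that it contains $F_kM(R)$. It is a direct summand of $M(R)$ as a right module, which gives \eqref{eq-image}.

The adjoint action on these bimodules integrates to an algebraic action of the image of $P$ in $\GL(\frg)$. So the finite-dimensional modules in their presentations are subquotients of tensor constructions on $\frg$, and \eqref{eq-tensor} applies to them for all $n$. Thus $\phi_k\otimes_RW$ is a map of coadmissible $D(P)$-modules. Its kernel is closed, and it induces $\phi_k\otimes_RW_n$ at radius $n$. This proves the first two assertions.

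Let $Y$ be either a nonzero $W_n$, with $A=U_n(\frp)$, or $L_\frl(\lambda)$, with $A=U(\frp)$. By \eqref{eq-image}, the map $F_kM(R)\otimes_RY\to F_kM(Y)$ is surjective, and its kernel is a quotient of $\Tor_1^R(\operatorname{coker}\phi_k,Y)$. By Lem.~\ref{lem-generic}(i), $\gr M(Y)$ is therefore the quotient of $\gr M(R)\otimes_RY$ by a small submodule. So Thm.~\ref{thm-compare} gives
$$\dim\gr M(Y)-\dim Y=\gamma(\gr M(R))$$
for all these $Y$. For $Y=W_n$ with $n$ large we apply Thm.~\ref{thm-functor}. For $Y=L_\frl(\lambda)$ we have $\dim\gr M(Y)=\GK M(Y)$. Indeed, $U(\frg)$ is positively filtered with Auslander regular graded ring $T$, so passing to the associated graded module preserves the grade \cite[III.2.5.2]{LVO}.
\end{proof}

\begin{lemma}\label{lem-contract}
Let $V$ be an irreducible admissible $L_P$-representation with a central character, and put $W=V'$. Let $X\subseteq\Ind_P^GV$ be a nonzero closed subrepresentation. Then $Y_n(L(W))$ is a $U_n(\frg)$-subquotient of $(X')_n$ for every $n$.
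\end{lemma}

\begin{proof}
Let $X^0$ be the image of $X$ under restriction of functions to $G_0$. By admissibility, it is a closed subrepresentation of $\Ind_{P_0}^{G_0}V=C^{\rm an}(\bar U_0,V)$. Let $z=\zeta(p)^{-1}$ act on $V$ by the scalar $\omega$. For $f\in X$ and $\bar u\in\bar U_0$ we have
$$(\omega^kz^{-k}f)(\bar u)=f(z^k\bar uz^{-k}).$$
Near $1\in\bar U$ the function $f$ is given by a convergent power series, and $\Ad(z)^k\to0$ on $\bar\fru$. So these functions converge in $C^{\rm an}(\bar U_0,V)$ to the constant $f(1)$. The values $f(1)$ form a nonzero $L_P$-stable subspace of $V$, which is dense. Hence $X^0$ contains all constant functions.

Let $\bN\subseteq(\Ind_{P_0}^{G_0}V)'$ be the annihilator of $X^0$. At radius $n$ the ambient module becomes $D_n(\bar U_0)\hat\otimes W_n$. The augmentation of $D_n(\bar U_0)$ defines a continuous map $\epsilon$ from this space to $W_n$. It extends both the projection $\Delta(W_n)\to W_n$ and the dual of the inclusion of the constants. Therefore $\epsilon(\bN_n)=0$.

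The submodule $\hat\Delta=U_n(\bar\fru)\hat\otimes W_n$ is the completed direct sum of the $\zeta$-components of $\Delta(W_n)$. Let $m=\sum_lm_l\in\bN_n\cap\hat\Delta$, with $m_l$ of degree $-l$. For $u\in U(\frg)$ of degree $l$ we have $\epsilon(um_l)=\epsilon(um)=0$. For $u$ of any other degree, $\epsilon(um_l)=0$ trivially. So $m_l\in\frr(W_n)$ for all $l$, and $m$ maps to zero in $Y_n(L(W))$. Thus $Y_n(L(W))$ is a quotient of $\hat\Delta/(\bN_n\cap\hat\Delta)$, which embeds in $((X^0)')_n\subseteq(X')_n$.
\end{proof}

\begin{thm}\label{thm-explicit}
Let $V$ be an irreducible admissible $L_P$-representation which has a central character and is $Z$-finite. Choose $\lambda$ with $\Ann V'=\Ann L_\frl(\lambda)$. Then $\cF_P^G(L(V'))$ and all its nonzero closed subrepresentations have dimension
$$\dim V+\GK L(\lambda)-\GK L_\frl(\lambda).$$
No nonzero closed subrepresentation of $\Ind_P^GV$ has smaller dimension.
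\end{thm}

\begin{proof}
The dimension of $\cF_P^G(L(V'))$ is given by Lem.~\ref{lem-coprime} and Prop.~\ref{prop-parabolic}. It equals $\dim Y_n(L(V'))$ for large $n$. The other assertions follow from Lem.~\ref{lem-contract}.
\end{proof}

Remark: An absolutely irreducible admissible representation has a central and an infinitesimal character \cite{DS}. So it satisfies the hypotheses after a finite extension of $K$. The two Gelfand--Kirillov dimensions can be read off from the degrees of Goldie rank polynomials, cf.\ \cite[Kap.~9]{Ja} and \cite[\S5]{SS}.

\section{Bernstein's inequality and parabolic induction}

In this section we study the following invariant and show that parabolic induction preserves it.

\begin{dfn}
The {\it defect} $\df X$ of a nonzero $Z$-finite coadmissible module $X$ is the maximum of $\dim Y-c(Y)$ over its nonzero coadmissible subquotients $Y$. We call $X$ {\it holonomic} if $\df X=0$.
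\end{dfn}

We compute the defect with a graded form of the localization functor of \cite{BB}. Let $\nu$ be the number of positive roots and $\mu$ their sum. Let $\bar S_k$ be the simple $\frg$-module of highest weight $k\mu$. We use section 4 with $\frh=\frg$ and $E=\bar S_1$. The quotient $\bar S=\bigoplus_k\bar S_k$ of $S$ is a homogeneous coordinate ring of the flag variety.

We order weights by the monoid generated by the positive roots. In every orbit of the dot action of the Weyl group on $\frt^*$ we fix a maximal element $\lambda^+$. Let $X$ be a $\frg$-module killed by a power of $\ker\chi_{\lambda^+}$. By \cite{Kos}, $\bar S_k\otimes X$ is $Z$-finite, with generalized characters among the $\chi_{\lambda^++\eta}$ for $\eta$ a weight of $\bar S_k$. Let $\cL(X)_k$ be its summand for $\chi_{\lambda^++k\mu}$.

The other summands, taken over all $k$, form an $S$-submodule of $\bar S\otimes X$. To see this, suppose that $\lambda^++\eta+\eta'=w\cdot(\lambda^++(k+1)\mu)$ for a weight $\eta'$ of $E$. Then
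$$w^{-1}\cdot\lambda^+-\lambda^+=(k\mu-w^{-1}\eta)+(\mu-w^{-1}\eta').$$
Both terms on the right are nonnegative, so both vanish by maximality. Hence $\lambda^++\eta=w\cdot(\lambda^++k\mu)$, as required.

Thus $\cL(X)=\bigoplus_k\cL(X)_k$ is a graded quotient of $S\otimes X$. We extend $\cL$ additively to all $Z$-finite modules. It is an exact functor. If $W$ is $Z$-finite, $R=U(\frg)/\Ann W$, and $E_0$ is a finite-dimensional algebraic representation, then
\begin{equation}\label{eq-L}
\cL(E_0\otimes W)=\cL(E_0\otimes R)\otimes_RW.
\end{equation}

\begin{lemma}\label{lem-hw}
For $\lambda\in\frt^*$, all components of $\cL(L(\lambda))$ are nonzero, and its Gelfand--Kirillov dimension over $U(E\rtimes\frg)$ is at most $\nu+1$.
\end{lemma}

\begin{proof}
Let $M(\lambda)$ be the Verma module and let $k\ge1$. The module $\bar S_k\otimes M(\lambda)$ has a filtration by the $M(\lambda+\eta)$. By the maximality argument above, $\lambda+\eta=w\cdot(\lambda^++k\mu)$ holds only if $w\cdot\lambda^+=\lambda$ and $\eta=kw\mu$. The same argument shows that the weights $w\cdot(\lambda^++k\mu)$ are pairwise distinct. So in the Grothendieck group
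$$[\cL(M(\lambda))_k]=\sum_{w:\ w\cdot\lambda^+=\lambda}[M(w\cdot(\lambda^++k\mu))].$$
For the various $\lambda$ in one orbit, these classes are linearly independent. The class of $L(\lambda)$ is a nonzero combination of the Verma classes of its orbit, so $\cL(L(\lambda))_k\ne0$.

The highest weight vector generates $\cL(L(\lambda))$. Products of at most $m$ elements of $E\rtimes\frg$ send it into the components with $k\le m$, and there into weight spaces at distance $O(m)$ from $\lambda$. By the displayed formula, these have total dimension $O(m^\nu)$ for each $k$, uniformly in $k\le m$.
\end{proof}

The proof of the next proposition is a version with norms of Joseph's proof of Bernstein's inequality for the Weyl algebra, cf.\ \cite[Ch.~8]{KL}.

\begin{prop}\label{prop-bernstein}
Let $W$ be a coprime $Z$-finite coadmissible $D(G_0)$-module. Then $\dim\cL(W_n)\ge\nu+1$ for large $n$.
\end{prop}

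\begin{proof}
Put $R=U(\frg)/\Ann W$. By \eqref{eq-L} and Thm.~\ref{thm-compare}, $\dim\cL(W_n)$ has a constant value $r$ from some $n$ on. Fix such an $n$ with $W_n\ne0$. The direct summand $\cL(R)_k$ of $\bar S_k\otimes R$ is nonzero by Lem.~\ref{lem-coprime}(iv), Lem.~\ref{lem-hw} and \eqref{eq-L}. So $\cL(W_n)_k\ne0$ for all $k$ by Lem.~\ref{lem-generic}(iii).

For $i=0,1,2$ let $Z_i$ be the completion of $\cL(W_{n+i})$ for the Lie lattice $p^i(E^\circ\oplus\Lambda_n)$. It is the completed orthogonal sum of its components. By Lem.~\ref{lem-width}(i), the natural maps
$$Z_2\stackrel{u}{\longrightarrow}Z_1\stackrel{u'}{\longrightarrow}Z_0$$
are of type $r$. Below, $C>1$ denotes various constants independent of $k$ and $m$.

\vskip5pt

{\it Step 1.} Choose $v_1,\ldots,v_s\in W$ which generate $W_n$ over $U_n(\frg)$, and let them generate the unit ball of $Z_0$. As all components are nonzero, for each $k$ there is a monomial of degree $k$ in a basis of $E^\circ$ which sends some $v_j$ to a vector of norm $1$. The simple module $E$ has a basis $f_1,\ldots,f_e$ consisting of $\bG(K)$-conjugates of the highest weight vector. Changing basis, we find $\alpha$ and $j$ with $|\alpha|=k$ and $\|f_1^{\alpha_1}\cdots f_e^{\alpha_e}v_j\|\ge C^{-k}$. One exponent is at least $k/e$, and the $f_i$ are commuting bounded operators. So there are $f\in\{f_i\}$ and $v\in\{v_j\}$ such that
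\begin{equation}\label{eq-f}
\|f^mv\|_{Z_0}\ge C^{-m}\qquad\text{for infinitely many }m.
\end{equation}

{\it Step 2.} Let $\frn$ be the nilradical of the Borel subalgebra which stabilizes $Kf$. The graded algebra $\cC=\bar S\rtimes U(\frn)$ acts compatibly on the $Z_i$, and $f$ is a central regular element of it. The locus $f\ne0$ in the flag variety is the big cell, on which $\exp\frn$ acts simply transitively. Hence
$$\cC[f^{-1}]=K[f^{\pm1}]\otimes\cA,$$
where $\cA$ is the Weyl algebra on generators $t_1,\ldots,t_\nu,\partial_1,\ldots,\partial_\nu$, placed in degree zero. Choose $l$ such that all $f^lt_i$ and $f^l\partial_i$ lie in $\cC$. Let $\cA_k$ be the span of the monomials $t^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le k$, and let $|a|$ be the maximum norm in this basis. For $a\in\cA_k$, the element $f^{lk}a$ lies in $\cC$ and acts on each $Z_i$ with norm at most $C^k|a|$.

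Up to sign, commutators with the generators act on $a=\sum a_{\alpha\beta}t^\alpha\partial^\beta$ as formal partial derivatives. Denoting the iterated derivatives by $a^{(\alpha,\beta)}$, Taylor's formula gives
$$a_{\alpha\beta}=\sum_{\alpha',\beta'}\frac{(-1)^{|\alpha'|+|\beta'|}}{\alpha!\,\beta!\,\alpha'!\,\beta'!}\ t^{\alpha'}\,a^{(\alpha+\alpha',\beta+\beta')}\,\partial^{\beta'}.$$
For $a\in\cA_k$ only derivatives of order at most $k$ contribute, and $|1/j!|\le p^j$. Expanding the commutators, we obtain
\begin{equation}\label{eq-extract}
a_{\alpha\beta}=\sum_jb_j\,a\,b_j'\qquad\text{with }b_j,b_j'\in\cA_{2k},\quad|b_j|\,|b_j'|\le p^k.
\end{equation}

{\it Step 3.} Take a large $m$ as in \eqref{eq-f} and put $k=\lfloor m/(5l+1)\rfloor$. As $f$ is bounded, $\|f^{5lk+i}v\|_{Z_0}\ge C^{-k}$ for $0\le i\le k$. Consider the space
$$\cV_k=\bigoplus_{i=0}^kf^{lk+i}\cA_k\subset\cC,$$
whose dimension grows like $k^{2\nu+1}$. Let $x=\sum_ix_i\in\cV_k$, where $x_i=f^{lk+i}a_i$, and put $|x|=\max_i|a_i|$. The $x_i$ have distinct degrees, so $\|u'x_iu\|\le\|u'xu\|$. Let $\kappa$ be a coefficient of some $a_i$ with $|\kappa|=|x|$. By \eqref{eq-extract},
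$$\kappa f^{5lk+i}=\sum_j(f^{2lk}b_j)\,x_i\,(f^{2lk}b_j').$$
We apply this to $v\in Z_2$ and take norms in $Z_0$. The result is $|x|\le C^k\|u'xu\|$. On the other hand, $x$ acts on $Z_1$ with norm at most $C^k|x|$.

Since $u$ and $u'$ are of type $r$, we can therefore choose approximations $u_k$ and $u_k'$ of rank $O(k^r)$ such that $\|u'xu-u_k'xu_k\|<\|u'xu\|$ for all nonzero $x\in\cV_k$. Then $x\mapsto u_k'xu_k$ embeds $\cV_k$ in $\Hom(Z_2/\ker u_k,\im u_k')$, which has dimension $O(k^{2r})$. This holds for infinitely many $k$, so $2r\ge2\nu+1$. As $r$ is an integer, $r\ge\nu+1$.
\end{proof}

\begin{thm}\label{thm-defect}
Let $X\ne0$ be a $Z$-finite coadmissible module over $D(G)$ or $D(G_0)$.
\begin{itemize}
\item[(i)] One has $\dim X\ge c(X)$.
\item[(ii)] If $X$ is coprime, then $\df X=\dim X-c(X)$.
\item[(iii)] For large $n$ one has $\df X=\dim\cL(X_n)-\nu-1$. In particular, the defect of an extension is the maximum of the defects of its two ends.
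\item[(iv)] For every finite-dimensional algebraic representation $E_0\neq0$ one has $\df(E_0\otimes X)\le\df X$.
\end{itemize}
\end{thm}

\begin{proof}
First let $X$ be coprime. Choose $\lambda$ as in Lem.~\ref{lem-coprime}(iv), and put $R=U(\frg)/\Ann X$ and $\gamma=\gamma(\cL(R))$. We apply Thm.~\ref{thm-compare} to $X_n$ and to $L(\lambda)$. Together with Prop.~\ref{prop-bernstein} and Lem.~\ref{lem-hw}, it gives for large $n$
$$\dim X+\gamma=\dim\cL(X_n)\ge\nu+1\ge\GK\cL(L(\lambda))=c(X)+\gamma.$$
The module $D(G_0)\otimes_{U(\frg)}L(\lambda)=\cF_{\{1\}}^{G_0}(L(\lambda))'$ is also coprime with the same annihilator, because the translates of $L(\lambda)$ span a dense subspace. Its dimension is $c(X)$ by Cor.~\ref{cor-special}(ii). For this module the two ends of the display agree, so $\gamma=\nu+1-c(X)$. Hence
$$d(X):=\dim\cL(X_n)-\nu-1=\dim X-c(X)\ge0\qquad(n\gg0).$$

For general $X$, take a filtration as in Lem.~\ref{lem-coprime}(iii). Each of $\dim X$, $c(X)$ and $d(X)$ is the maximum of its values on the coprime quotients. So $c(X)\le\dim X\le c(X)+d(X)$, which contains (i). As $\cL$ is exact, $d$ does not increase on passing to subquotients, so $\df X\le d(X)$. One of the coprime quotients shows that equality holds. This proves (ii) and (iii).

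For (iv) we may again assume that $X$ is coprime. The module $E_0\otimes L(\lambda)$ has a finite filtration by simple highest weight modules. By Thm.~\ref{thm-compare}, \eqref{eq-L} and Lem.~\ref{lem-hw},
$$\dim\cL(E_0\otimes X_n)-\dim X_n=\GK\cL(E_0\otimes L(\lambda))-c(X)\le\nu+1-c(X)$$
for large $n$. Now use (ii) and (iii).
\end{proof}

\begin{thm}\label{thm-induction}
Let $V\ne0$ be a $Z$-finite admissible $L_P$-representation. Then $\Ind_P^GV$ is $Z$-finite and
$$\df\Ind_P^GV=\df V.$$
If $V$ is holonomic, then $\dim X=c(X)$ for every nonzero subquotient $X$ of $\Ind_P^GV$.
\end{thm}

\begin{proof}
Put $W=V'$ and $\bDelta(W)=(\Ind_P^GV)'$. The functor $\bDelta$ is exact, since as a Fr\'echet space $\bDelta(W)$ is the completed tensor product of $W$ with the space of distributions on $G/P$. The translates of $\Delta(W)$ span a dense subspace. So $\bDelta(W)$ is killed by $\Ann\Delta(W)$, and it is $Z$-finite.

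Let $W$ be coprime, with $\Ann W=\Ann L_\frl(\lambda)$. The module $\cF_{P_0}^{G_0}(L(W))'$ is a $D(G_0)$-quotient of $\bDelta(W)$. It is killed by $\Ann L(W)=\Ann L(\lambda)$. So Prop.~\ref{prop-parabolic} gives
\begin{equation}\label{eq-lower}
\df\cF_{P_0}^{G_0}(L(W))\ge\dim\cF_{P}^{G}(L(W))-\GK L(\lambda)=\dim W-c(W)=\df W.
\end{equation}
Next let $I\subseteq U(\frg)$ be an ideal and put $c_I=\frac12\GK(U(\frg)/I)$. The module $\Delta(L_\frl(\lambda))/I\Delta(L_\frl(\lambda))$ has a finite filtration by simple highest weight modules killed by $I$. So its Gelfand--Kirillov dimension is at most $c_I$. The quotient $\bDelta(W)/I\bDelta(W)$ is dual to $\cF_P^G(\Delta(W)/I\Delta(W))$, and Prop.~\ref{prop-parabolic} gives
\begin{equation}\label{eq-upper}
\dim\bDelta(W)/I\bDelta(W)\le\df W+c_I.
\end{equation}

Now let $W$ be arbitrary. Exactness, Lem.~\ref{lem-coprime}(iii) and \eqref{eq-lower} give $\df\bDelta(W)\ge\df W$. For the converse, let $Y=\fra\bDelta(W)/\frb\bDelta(W)$ be a coprime quotient of a filtration as in Lem.~\ref{lem-coprime}(iii), and put $I=\Ann Y$. Write $\fra=E_0U(\frg)$ with $E_0$ finite-dimensional and $G$-stable. Then $Y$ is a quotient of
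$$E_0\otimes\bDelta(W)\simeq\bDelta(E_0\otimes W).$$
The representation $E_0$ has a $P$-stable filtration with $U_P$ acting trivially on the quotients. So $E_0\otimes W$ has a finite filtration whose quotients are coprime $Z$-finite $D(L_P)$-modules $W^{(i)}$. By Thm.~\ref{thm-defect}(iv) they satisfy $\df W^{(i)}\le\df W$. Hence $Y$ is filtered by quotients of the modules $\bDelta(W^{(i)})/I\bDelta(W^{(i)})$. By \eqref{eq-upper}, $\dim Y\le\df W+c(Y)$. Parts (ii) and (iii) of Thm.~\ref{thm-defect} now give $\df\bDelta(W)\le\df W$. The last assertion follows from part (i).
\end{proof}

\begin{thm}\label{thm-constituents}
Let $V$ be as in Thm.~\ref{thm-explicit}, and let $X$ be an irreducible subquotient of $\Ind_P^GV$. Then
$$c(X)\le\dim X\le c(X)+\dim V-c(V).$$
The second inequality is an equality if $X$ is a subrepresentation or a quotient of $\Ind_P^GV$.
\end{thm}

\begin{proof}
The modules $X'$ and $W=V'$ are coprime. So the inequalities say that $0\le\df X\le\df V$, and they follow from the two preceding theorems.

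Let $X$ be a subrepresentation. By Lem.~\ref{lem-contract} and the exactness of $\cL$, we have $\dim\cL((X')_n)\ge\dim\cL(Y_n(L(W)))$. Twisting $Y_n(L(W))$ by an element of $G_0$ does not change the right-hand side. So Lem.~\ref{lem-decomp}, Thm.~\ref{thm-defect}(iii) and \eqref{eq-lower} give $\df X\ge\df V$.

Let $X$ be a quotient. The dimension filtration of a coadmissible module is stable under the group and commutes with passage to each radius \cite[\S8]{ST}, \cite{Sch1}. As $V$ is irreducible, the nonzero $W_n$ are pure $D_n(P_0)$-modules of dimension $\dim V$. The ring $D_n(G_0)=D_n(\bar U_0)\hat\otimes D_n(P_0)$ is flat over $D_n(P_0)$, and by symmetry this holds on both sides. By (A3) and Cor.~\ref{cor-special}(i), every nonzero closed submodule of $(\Ind_{P_0}^{G_0}V)'$ has dimension $\dim V+\dim_K\fru$. The $G$-stable subspace $X'\subseteq\bDelta(W)$ has nonzero projection to this direct summand, since the translates of $G_0P$ cover $G$. So $\dim X=\dim V+\dim_K\fru$. On the other hand,
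$$c(X)\le c(\Delta(W))=c(\Delta(L_\frl(\lambda)))=\GK\Delta(L_\frl(\lambda))=c(V)+\dim_K\fru.$$
Hence $\df X\ge\df V$ in this case too.
\end{proof}

\section{Applications to Drinfeld's half space and to $\GL_n(\Qp)$}

In this section we return to the two families of examples treated in \cite[\S\S6, 7]{SS}. For the first, Thm.~\ref{thm-fd} makes any knowledge of the constituents unnecessary.

\begin{prop}\label{prop-stein}
Let $\cE\ne0$ be a coherent sheaf on a rigid Stein space $\sX$ over $K$. Then $\fd\cE(\sX)$ equals the dimension of the support of $\cE$. If $\cE(\sX)$ is the strong dual of an admissible locally analytic representation, this number is its canonical dimension.
\end{prop}

\begin{proof}
Let $\sX=\bigcup_n\sX_n$ be a Stein covering. The algebra $\cO(\sX_{n+1})$ has affinoid generators whose spectral seminorm on $\sX_n$ is less than $1$, and global sections of a coherent sheaf are dense in the sections over $\sX_n$ \cite{Ki}. A Tate algebra is the ring $A_\Lambda$ of an abelian Lie algebra, and the dimension of a finite module over it is the dimension of its support. By Lem.~\ref{lem-width}(i), the restriction $\cE(\sX_{n+1})\to\cE(\sX_n)$ is of type $\dim\cE(\sX_{n+1})$. This gives the upper bound. By density, $\cO(\sX_n)$ also has affinoid generators which are global functions. They act boundedly on every $\cE(\sX_m)$, so Lem.~\ref{lem-width}(ii) gives $\fd\cE(\sX)\ge\dim\cE(\sX_n)$. The last assertion is Thm.~\ref{thm-fd}.
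\end{proof}

\begin{cor}
Let $\sX\subset\mathbb P^d_K$ be Drinfeld's half space for $\GL_{d+1}(L)$, and let $\cE\ne0$ be a homogeneous vector bundle on $\mathbb P_K^d$. Then $\dim H^0(\sX,\cE)=d$.
\end{cor}

\begin{proof}
The space $\sX$ is Stein, and the module is coadmissible by the filtration theorem of \cite{Or}, cf.\ \cite[\S7]{OS}.
\end{proof}

Now let $G=\GL_n(\Qp)$ and $L_P=\GL_2(\Qp)\times(\Qp^\times)^{n-2}$. Let $\Pi$ be a nonzero admissible Banach space representation of $\GL_2(\Qp)$ whose locally analytic vectors $\Pi^{\rm an}$ have an infinitesimal character. The absolutely irreducible representations occurring in the $p$-adic local Langlands correspondence are examples. Let $\eta$ be a continuous character of $(\Qp^\times)^{n-2}$. We take $K$ so large that $V=\Pi^{\rm an}\otimes\eta$ is $Z$-finite.

\begin{prop}
Every nonzero subquotient $X$ of $\Ind_P^GV$ satisfies $\dim X=c(X)$.
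\end{prop}

\begin{proof}
By \cite[Thm.~1.5]{DPS} and \cite[\S7]{SS} we have $\dim\Pi^{\rm an}\le1$. So $\dim V\le1$ by Thm.~\ref{thm-fd}. Let $Y\neq0$ be a subquotient of $V'$. If $c(Y)=0$, then $U(\frl)$ acts through a finite-dimensional quotient, so $Y$ is finite-dimensional at each radius and $\dim Y=0$. Otherwise the integer $c(Y)$ is at least $1$, hence at least $\dim Y$. Thus $V$ is holonomic, and Thm.~\ref{thm-induction} applies.
\end{proof}

\begin{exam}
Let $n=3$. Let $V$ be any absolutely irreducible admissible $L_P$-representation of dimension $1$ with the infinitesimal character of the trivial representation. Then we may take $\lambda=s\cdot0$, where $s$ is the simple reflection of $\frl$. We have $\GK L_\frl(\lambda)=1$ and $\GK L(\lambda)=2$. So $\Ind_P^GV$ and its irreducible quotients have dimension $3$, while its subrepresentation $\cF_P^G(L(V'))$ has dimension $2$.
\end{exam}

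One case of Thm.~\ref{thm-constituents} remains undecided. Stafford \cite{St} found a simple non-holonomic Lie algebra module whose tensor product with a finite-dimensional module has infinite length. In view of this we ask: can the second inequality be strict for a non-holonomic $V$ and a constituent $X$ which is neither a subrepresentation nor a quotient?

\end{document}
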